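\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\LL}{\mathcal L}
\newcommand{\kLLY}{\kappa_{\mathrm{LLY}}}

\title{A short proof of the degree and order bounds for positively
Lin--Lu--Yau curved graphs with no $K_{2,t}$ minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bai, Liu and Song studied connected $K_{2,t}$-minor-free graphs $G$ of minimum degree at least two whose Lin--Lu--Yau curvature is positive. They found the largest possible value of $\Delta(G)$ for each $t\ge4$, and bounded $|G|$ for each $t\ge3$. We give shorter and more elementary proofs of both results. For the maximum degree, adding one path to a connected set replaces three theorems on spanning trees with many leaves. For the order, a direct argument replaces the eigenvalue and treewidth theorems, and gives the better bound $|G|\le(t+1)(\Delta(G)^2+1)$. For $t\ge4$, the only result we quote is the Laplacian formula for the curvature. For $t=3$ we also quote the known bound for outerplanar graphs, as the original proof does.
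\end{abstract}

\section{Introduction}

A positive lower bound on Ricci curvature limits the size of a complete Riemannian manifold. The definitions of Bakry and \'Emery~\cite{BE} and of Ollivier~\cite{Ollivier} make it possible to look for the same phenomenon in discrete spaces. This paper concerns the version of Ollivier's curvature that Lin, Lu and Yau~\cite{LLY} designed for graphs.

Our graphs are finite and have no loops or parallel edges. The order, minimum degree and maximum degree of $G$ are $|G|$, $\delta(G)$ and $\Delta(G)$. The degree of $x$ is $d_G(x)$, and $d_G(x,y)$ and $d_G(x,A)$ are the distances from $x$ to a vertex $y$ and to a vertex set $A$. The \emph{neighbors} of $A$ are the vertices at distance exactly one from $A$; they form the set $N_G(A)$, and $N_G[A]:=A\cup N_G(A)$. A non-empty set $A$ is \emph{connected} if it induces a connected subgraph. For disjoint sets $A$ and $B$, the number of edges between them is $e_G(A,B)$. We drop subscripts when no confusion can arise. We write $\overline H$ for the complement of $H$, $2H$ for two disjoint copies of $H$, and $K_1+H$ for $H$ together with a new vertex adjacent to all of $V(H)$. By contracting connected sets, we see that if $G$ has no $K_{2,t}$ minor, then
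\begin{equation}\label{eq:minor}
|N(A)\cap N(B)|\le t-1\quad\text{for all disjoint connected sets }A,B\subseteq V(G).
\end{equation}

For $0\le\alpha<1$, let $m_x^\alpha$ be the probability measure with mass $\alpha$ at $x$ and mass $(1-\alpha)/d(x)$ at each neighbor of $x$. The \emph{Lin--Lu--Yau curvature} of an edge $xy$ is
\[
\kLLY(x,y):=\lim_{\alpha\to1}\frac{1-W_1(m_x^\alpha,m_y^\alpha)}{1-\alpha},
\]
where $W_1$ is the transportation distance for the graph metric. We call $G$ \emph{positively curved} if it is connected and all its edges have positive curvature. We only use the following description of $\kLLY$. In it, $f$ is \emph{$1$-Lipschitz} if $|f(z)-f(z')|\le d_G(z,z')$ throughout its domain, and
\[
\LL f(x):=\frac1{d(x)}\sum_{z\in N(x)}\bigl(f(z)-f(x)\bigr).
\]

\begin{thm}[M\"unch and Wojciechowski~\cite{MW}]\label{t:MW}
For an edge $xy$ of a connected graph $G$, the curvature $\kLLY(x,y)$ is the infimum of $\LL f(x)-\LL f(y)$ over the $1$-Lipschitz functions $f:V(G)\to\mathbb R$ with $f(y)-f(x)=1$. The infimum is the same if we use $1$-Lipschitz functions $f:N[x]\cup N[y]\to\mathbb Z$ with $f(y)-f(x)=1$.
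\end{thm}

Lu and Wang~\cite{LW} showed that only finitely many planar graphs of minimum degree at least three are positively curved. For positively curved outerplanar graphs of minimum degree at least two, Brooks, Osaye, Schenfisch, Wang and Yu~\cite{BOSWY} proved that $\Delta(G)\le9$, and Liu, Lu and Wang~\cite{LLW} proved that $|G|\le10$. Bai, Liu and Song~\cite{BLS} then obtained the two theorems below. Esperet and Semaan~\cite{ES} proved finiteness for $K_{s,t}$-minor-free graphs of minimum degree at least $s$, by an argument that does not give the sharp degree bound. Excluded clique minors, clique subdivisions and even cycles are treated in~\cite{Song,Lu1,Lu2}.

\begin{thm}[Bai, Liu and Song~\cite{BLS}]\label{t:maxdeg}
For $t\ge4$, every positively curved graph $G$ with $\delta(G)\ge2$ and no $K_{2,t}$ minor satisfies
\[
\Delta(G)\le
\begin{cases}
2t+3&\text{if }t=4,\\
2t+4&\text{if }t=5,6,\\
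2t+2&\text{if }t\ge7.
\end{cases}
\]
For every $t\ge4$, equality holds for some such graph with $\delta(G)\ge3$.
\end{thm}

The extremal graphs listed in~\cite{BLS} are $K_1+H$, where $H$ is $C_{11}$, $2F$, $2C_8^2$ and $2\overline{C_{t+1}}$ for $t=4$, $t=5$, $t=6$ and $t\ge7$, respectively. Here $F$ arises from $K_4$ by subdividing once each of the three edges at one vertex, and $C_8^2$ is the square of the $8$-cycle. We include a verification of these examples.

\begin{thm}[Bai, Liu and Song~\cite{BLS}]\label{t:main}
For $t\ge3$, every positively curved graph $G$ with $\delta(G)\ge2$ and no $K_{2,t}$ minor satisfies
\[
|G|\le
\begin{cases}
10&\text{if }t=3,\\
(t+1)\left(\frac{\Delta(G)^2(\Delta(G)-1)}2+1\right)&\text{if }t\ge4.
\end{cases}
\]
\end{thm}

Our proof of Theorem~\ref{t:maxdeg} keeps three ideas from~\cite{BLS}: a curvature inequality at a vertex $u$ of large degree, the study of a small component left by deleting $u$, and a contraction onto $N(u)$. The original proof shows that the inequality survives the contraction at every vertex, and ends with the theorems of Kleitman and West~\cite{KW} and Griggs and Wu~\cite{GW} on spanning trees in graphs of minimum degree three, four and five. We need neither step. We choose one vertex before contracting, and show that its closed neighborhood is at most one neighbor short of the limit $t-1$ in~\eqref{eq:minor}. After adding at most three vertices to this set, we finish by counting edges.

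For $t\ge4$, Theorem~\ref{t:main} is derived in~\cite{BLS} from two eigenvalue estimates, a spectral lower bound on treewidth~\cite{GHNOO}, and the treewidth bound of Liu and Yoo~\cite{LY}. We argue directly from Theorem~\ref{t:MW} and obtain
\begin{equation}\label{eq:order}
|G|\le(t+1)\bigl(\Delta(G)^2+1\bigr).
\end{equation}
Together with Theorem~\ref{t:maxdeg}, this lowers the bound on $|G|$ from $O(t^4)$ to $O(t^3)$. For $t=3$ we quote the outerplanar theorem of~\cite{LLW}, as is done in~\cite{BLS}, and we shorten the non-outerplanar case.

Section~\ref{s:star} contains two lemmas on connected sets. Theorem~\ref{t:maxdeg} is the subject of Section~\ref{s:maxdeg}, and Sections~\ref{s:three} and~\ref{s:four} treat the cases $t=3$ and $t\ge4$ of Theorem~\ref{t:main}.

\section{Connected sets in graphs with no \texorpdfstring{$K_{1,t}$}{K(1,t)} minor}\label{s:star}

If a graph $H$ has no $K_{1,t}$ minor, then each connected set in $H$ has at most $t-1$ neighbors. A \emph{fork} of a connected set $A$ is a vertex of degree at least three that has at least two neighbors outside $N[A]$. A fork lets us increase the number of neighbors. This is the basic step in growing trees with many leaves, as in~\cite{KW}.

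\begin{lem}\label{lem:fork}
Let $A$ be a connected set in a connected graph, and let $P$ be a shortest path from $A$ to a fork $z$ of $A$. Then $|N(A\cup V(P))|>|N(A)|$.
\end{lem}

\begin{proof}
Since $z\notin A$, exactly one vertex of $N(A)$ lies on $P$. So it suffices to find two neighbors of $z$ outside $N[A]\cup V(P)$. If $d(z,A)\le2$, then $V(P)\setminus\{z\}\subseteq N[A]$, and the definition of a fork provides them. Otherwise $z$ has at least three neighbors, none of them in $N[A]$ and only one of them on $P$.
\end{proof}

A version of part (a) of the next lemma is proved in~\cite{BLS} by describing the components of $H\setminus N[A]$.

\begin{lem}\label{lem:count}
Let $H$ be a connected graph with no $K_{1,t}$ minor, in which every vertex of degree at most two has a neighbor of degree at least three. Let $A$ be a connected set in $H$.
\begin{enumerate}[(a)]
\item If $|N(A)|=t-1$, then $|H|\le|A|+2(t-1)$.
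\item If $|N(A)|\ge t-2$ and $\delta(H)\ge3$, then $|H|\le|A|+3+\frac32(t-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $A$ has no fork, and let $R:=V(H)\setminus N[A]$. Each vertex of $N(A)$ has at most one neighbor in $R$, so $e(R,N(A))\le t-1$. Each vertex of $R$ of degree at least three has at most one neighbor in $R$, and so at least two in $N(A)$. Thus a vertex $z\in R$ with no neighbor in $N(A)$ has degree at most two, and has a neighbor $z'\in R$ of degree at least three. The map $z\mapsto z'$ is injective, because $z$ is the only neighbor of $z'$ in $R$. Hence
\[
|R|\le e(R,N(A))\le t-1,\qquad\text{and}\qquad 2|R|\le e(R,N(A))\le t-1\ \text{ if }\delta(H)\ge3.
\]
By Lemma~\ref{lem:fork}, a connected set with $t-1$ neighbors has no fork. This proves (a), and it proves (b) when $A$ has no fork.

Now let $A$ be as in (b), and suppose that it has a fork. Every vertex at distance three from $A$ is a fork, so some fork is within distance three of $A$. By Lemma~\ref{lem:fork}, adding at most three vertices to $A$ gives a connected set with $t-1$ neighbors. This set has no fork, and the count above, applied to it, proves (b).
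\end{proof}

\section{Proof of Theorem~\ref{t:maxdeg}}\label{s:maxdeg}

Given a vertex $u$ of $G$, we put $S:=N(u)$ and $D:=d(u)$, and for $v\in S$ we put
\[
c(v):=|N(v)\cap S|\qquad\text{and}\qquad b(v):=\bigl|N(N[v]\setminus\{u\})\cap S\bigr|.
\]
These count the vertices of $S$ at distance one and two from $v$ in $G\setminus u$. Note that $d(v)\ge c(v)+1$. Part (a) of the following lemma is the inequality used in~\cite{BLS}; it is also a case of~\cite[Lemma~1]{LW}.

\begin{lem}\label{lem:local}
Let $uv$ be an edge of a positively curved graph $G$, and let $C$ be the component of $G\setminus u$ containing $v$. Then
\[
\text{\rm(a)}\ \ D\Bigl(1-\frac1{d(v)}\Bigr)<2c(v)+2+b(v),
\qquad
\text{\rm(b)}\ \ 1-\frac{2|V(C)\cap S|}D<\frac{1-|N(v)\setminus N[u]|}{d(v)}.
\]
\end{lem}

\begin{proof}
By Theorem~\ref{t:MW}, $\LL f(u)<\LL f(v)$ for every $1$-Lipschitz $f$ with $f(v)=0$ and $f(u)=1$. For (a), take $f(z):=\min\{2,d(z,N[v]\setminus\{u\})\}$. Then $\LL f(v)=1/d(v)$ and $\LL f(u)=1-(2c(v)+2+b(v))/D$. For (b), let $f$ be $-1$ on $V(C)\setminus S$, $0$ on $V(C)\cap S$, $1$ at $u$, and $2$ elsewhere. The two sides of (b) are then $\LL f(u)$ and $\LL f(v)$.
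\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:maxdeg}]
Suppose that the degree $D$ of some vertex $u$ exceeds the bound. Then
\begin{equation}\label{eq:D}
D\ge\max\{2t+3,12\},\qquad D\ge15\ \text{ if }t\ge5,\qquad D\ge17\ \text{ if }t\ge6.
\end{equation}
It follows that $D/2>t+1$, $2D/3\ge t+4$ and $3D/4\ge t+5$. By~\eqref{eq:minor}, every connected set of $G\setminus u$ has at most $t-1$ neighbors in $S$. In particular, $c(v)\le t-1$ and $b(v)\le t-1$ for all $v\in S$.

\begin{claim}\label{cl:low}
Let $v\in S$ with $c(v)\le2$. Then $N(v)\subseteq N[u]$, and one of the following holds.
\begin{enumerate}[(i)]
\item $c(v)=1$, $D=2t+3$, and the neighbor $w$ of $v$ in $S$ has $c(w)=t-1$.
\item $c(v)=2$, $D\le2t+5$, $b(v)=t-1$, and $v$ lies in no triangle of $G[S]$.
\end{enumerate}
In both cases $v$ has a neighbor $w\in S$ with $c(w)\ge3$.
\end{claim}

\begin{proof}
We use Lemma~\ref{lem:local}(a). Its right side is at most $t+5\le3D/4$, so $d(v)\le3$.

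If $d(v)=2$, then the right side exceeds $t+1$, so $c(v)=1$. Now $b(v)=c(w)-1$, and $2t+3\le D<2c(w)+6\le2t+4$. This gives (i).

If $d(v)=3$, then the right side exceeds $t+4$, so $c(v)=2$ and $b(v)=t-1$. Moreover, $D<3(t+5)/2<2t+6$. The two neighbors of $v$ in $S$ form a set with $b(v)+1=t$ neighbors in $S$, so they are not adjacent. This gives (ii). Since $b(v)\ge3$, one of the two has at least two neighbors in $S$ besides $v$.
\end{proof}

\begin{claim}\label{cl:conn}
$G\setminus u$ is connected.
\end{claim}

\begin{proof}
Otherwise some component $C$ of $G\setminus u$ has $1\le|V(C)\cap S|\le D/2$. By Lemma~\ref{lem:local}(b), no vertex of $V(C)\cap S$ has a neighbor outside $N[u]$. Hence $V(C)\subseteq S$, $|C|\le D/2$, and $C$ has no $K_{1,t}$ minor.

Consider a vertex of degree $c$ in $C$, and let $p:=|C|-c-1$. By Lemma~\ref{lem:local}(a),
\begin{equation}\label{eq:small}
2(c+1+p)\le D<\frac{c+1}c\,(2c+2+p),
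\end{equation}
and so $p(c-1)<2(c+1)$. If $c=3$, then $p\le3$ and $D<15$. If $c=4$, then $p\le3$ and $D<17$. If $c\ge5$, then $p\le2$ and $D<2c+7$. In each case~\eqref{eq:D} forces $t\le c+1$. Therefore
\[
\text{every vertex of $C$ has degree $1$, $2$ or $t-1$ in $C$.}
\]

Let $v$ have minimum degree in $C$. It has a neighbor $w$ with $d_C(w)=t-1$; when $d_C(v)\le2$, this follows from Claim~\ref{cl:low}. Let $R:=V(C)\setminus N_C[w]$. Then $R\ne\emptyset$, since otherwise~\eqref{eq:small} gives $D<2t^2/(t-1)<2t+3$. As $u$ is a neighbor of both $w$ and $R$, \eqref{eq:minor} shows that
\begin{equation}\label{eq:miss}
\text{if $R$ is connected, then some $y\in N_C(w)$ has no neighbor in $R$.}
\end{equation}

Suppose $d_C(v)=t-1$. By Lemma~\ref{lem:fork}, $\{w\}$ has no fork in $C$, so each vertex of $C$ has at most one neighbor in $R$. Thus $(t-2)|R|\le e(R,N_C(w))\le t-1$. So $R$ is a single vertex, which is adjacent to all of $N_C(w)$. This contradicts~\eqref{eq:miss}.

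Suppose $d_C(v)=2$, say $N_C(v)=\{w,x\}$. By Claim~\ref{cl:low}(ii), $|C|=t+2$, every vertex of $C$ is within distance two of $v$ in $C$, and $x\in R$. So $R$ consists of $x$ and a neighbor of $x$. The vertex $y$ from~\eqref{eq:miss} then satisfies $N_C[y]\subseteq N_C[w]\setminus\{v\}$. Hence $d_C(y)<t-1$, so $d_C(y)=2$, and $y$ lies in a triangle of $C$. This contradicts Claim~\ref{cl:low}(ii).

Suppose $d_C(v)=1$. Then $D=2t+3$, so $|C|=t+1$ and $R$ is a single vertex $x$. No vertex has degree two in $C$, as Claim~\ref{cl:low}(ii) would give $|C|\ge t+2$. Since $x$ is adjacent to neither $v$ nor $w$, we have $d_C(x)=1$. Its neighbor $w'$ in $C$ has degree $t-1$, and so is adjacent to all other vertices of $C$ except $v$. Now any vertex of $C$ other than $v,w,x,w'$ is adjacent to $w$ and $w'$ but not to $v$ or $x$. Such a vertex exists because $t\ge4$, and its degree in $C$ is between $2$ and $t-2$, a contradiction.
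\end{proof}

Choose $v\in S$ with $c:=c(v)$ minimum, and let $A:=N[v]\cap S$. Contract all edges from $v$ to $N(v)\setminus N[u]$. By Claim~\ref{cl:conn}, we can go on contracting edges of $G\setminus u$ with exactly one end in $S$ until only $S$ remains. This turns $G\setminus u$ into a connected simple graph $H$ on $S$ that contains $G[S]$, and
\[
|H|=D,\qquad\delta(H)\ge c,\qquad|A|=c+1,\qquad|N_H(A)|\ge b(v).
\]
Since $K_1+H$ is a minor of $G$, the graph $H$ has no $K_{1,t}$ minor. By the last sentence of Claim~\ref{cl:low}, Lemma~\ref{lem:count} applies to $H$. As $D>4+2(t-1)$, part (a) shows that
\begin{equation}\label{eq:four}
\text{every connected set of at most four vertices in $H$ has at most $t-2$ neighbors.}
\end{equation}
Applied to $\{w\}$ and to $A$, this rules out (i) and (ii) of Claim~\ref{cl:low} for $v$. So $c\ge3$.

A ball of radius two in $H$ has at most $1+2(t-1)<D$ vertices, so $H$ has two vertices at distance three. A shortest path between them has four vertices and at least $2(c-1)$ neighbors. Hence $2c\le t$ by~\eqref{eq:four}. Lemma~\ref{lem:local}(a) now gives
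\[
b(v)>\frac{(2t+3)c}{c+1}-2c-2=t-3+\frac{(c-1)(t-2c)+1}{c+1}>t-3.
\]
Thus $|N_H(A)|\ge t-2$, and Lemma~\ref{lem:count}(b) yields
\[
D\le c+4+\tfrac32(t-1)\le2t+\tfrac52,
\]
contrary to~\eqref{eq:D}.
\end{proof}

\begin{proof}[Proof of sharpness in Theorem~\ref{t:maxdeg}]
Let $G=K_1+H$ be the example for $t$ from the introduction, and let $u$ be the added vertex. Then $\delta(G)\ge3$, and $D=|H|$ equals the stated bound.

Suppose $G$ has a $K_{2,t}$ minor. Since $K_{2,t}$ is $2$-connected, some component $J$ of $H$ has $K_{1,t}$ or $K_{2,t-1}$ as a minor. This is impossible for $C_{11}$. In the other cases $|J|\le t+2$ and $\Delta(J)\le t-2$. So at most one edge is contracted, and only the resulting vertex can have degree at least $t-1$. This excludes $K_{2,t-1}$. It also excludes $K_{1,t}$, because the two ends of an edge of $F$, $C_8^2$ or $\overline{C_{t+1}}$ form a set with at most $4$, $5$ or $t-1$ neighbors, respectively.

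Next let $xy\in E(G)$, and let $f:N[x]\cup N[y]\to\mathbb Z$ be $1$-Lipschitz with $f(x)=0$ and $f(y)=1$. There are finitely many such $f$, so it suffices to show that $\LL f(x)>\LL f(y)$. Since $G$ has diameter two, $f$ does not take both values $-1$ and $2$. After possibly exchanging $x$ with $y$ and $f$ with $1-f$, we may assume that $f\ge0$. If $x=u$, then $\LL f(x)>0>\LL f(y)$. So let $x\ne u$. In all the examples,
\begin{equation}\label{eq:private}
\text{each end of an edge of $H$ has at most two neighbors at distance two from the other end.}
\end{equation}

Suppose $y\ne u$. By~\eqref{eq:private}, at most two neighbors of $y$ have value $2$, and $d(x)\le d(y)+2<2d(y)$. If $f(u)=0$, then $\LL f(x)>0\ge\LL f(y)$. If $f(u)=1$, then $\LL f(x)\ge2/d(x)>1/d(y)\ge\LL f(y)$.

Suppose $y=u$, and write $c:=c(x)$ and $b:=b(x)$. In $H$, let $j$ neighbors of $x$ have value $1$, and let $k$ vertices at distance two from $x$ have value $2$. Then
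\[
\LL f(x)-\LL f(u)\ge\Bigl(\frac{2c+2+b}D-\frac c{c+1}\Bigr)+\Bigl(\frac j{c+1}-\frac{j+k}D\Bigr).
\]
The first term is positive, because $(D,c,b)$ is one of $(11,2,2)$, $(14,2,4)$, $(14,3,3)$, $(16,4,3)$ and $(2t+2,t-2,2)$. For the second, note that a common neighbor of $x$ and a vertex of value $2$ has value $1$. If $t\le6$, then $k\le2j$ by~\eqref{eq:private}, and $D\ge3(c+1)$. If $t\ge7$, then vertices at distance two in $H$ have at least two common neighbors in $H$, so $k\le j$ by~\eqref{eq:private}, and $D\ge2(c+1)$. In both cases the second term is non-negative.
\end{proof}

\section{Proof of Theorem~\ref{t:main} for \texorpdfstring{$t=3$}{t = 3}}\label{s:three}

Like~\cite{BLS}, we start from the outerplanar case. Its proof in~\cite{LLW} is computer-assisted, and we do not reprove it.

\begin{thm}[Liu, Lu and Wang~\cite{LLW}]\label{t:outer}
A positively curved outerplanar graph of minimum degree at least two has at most ten vertices.
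\end{thm}

The test functions below are adapted from~\cite{BLS}. We use them to find a dominating vertex directly, without classifying the blocks of $G$.

\begin{proof}[Proof of Theorem~\ref{t:main} for $t=3$]
By Theorem~\ref{t:outer}, we may assume that $G$ is not outerplanar. Having no $K_{2,3}$ minor, $G$ then contains a subdivision of $K_4$. Subdividing any edge of $K_4$ creates a $K_{2,3}$ minor. So $G$ has a clique $K$ of four vertices, and no path of length at least two has its ends in $K$ and its interior outside $K$.

We may assume that some $u\in K$ has a neighbor outside $K$. Let $S:=N(u)$ and $T:=K\setminus\{u\}$, and let $C$ be the component of $G\setminus u$ containing $T$. By the previous paragraph, $V(C)\cap S=T$.

Suppose some $v\in S\setminus T$ has a neighbor $y\notin N[u]$. Let $f$ be $-1$ at $y$, $0$ on $N[\{v,y\}]\setminus\{u,y\}$, $2$ on $V(C)$, and $1$ elsewhere. Then $f$ is $1$-Lipschitz and $\LL f(v)=0$. Three vertices of $S$ have value $2$. By~\eqref{eq:minor} applied to $\{u\}$ and $\{v,y\}$, at most three have value $0$. So $\LL f(u)\ge0$, and $\kLLY(v,u)\le0$, a contradiction.

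Thus $N(v)\subseteq N[u]\setminus T$ for all $v\in S\setminus T$. Since $\delta(G)\ge2$, it follows that $d(u)\ge5$. The same reasoning shows that every vertex of $K$ has degree three or at least five. For $v\in T$, Lemma~\ref{lem:local}(b) reads
\[
\frac4{d(v)}+\frac6{d(u)}>2.
\]
This forces $d(v)=3$, and then $d(u)\le8$. Hence $V(G)=N[u]$ and $|G|\le9$.
\end{proof}

\section{Proof of Theorem~\ref{t:main} for \texorpdfstring{$t\ge4$}{t >= 4}}\label{s:four}

Call a set $W\subseteq V(G)$ \emph{heavy} if $|W|>\Delta(G)\,e(W,N(W))$. We first show that any two heavy sets touch. The proof tests the curvature on the steepest edge of a function. The same Lipschitz estimate underlies the eigenvalue bounds of~\cite{Ollivier,LLY}, and M\"unch~\cite{Munch} has derived related isoperimetric inequalities from Ollivier curvature.

\begin{lem}\label{lem:heavy}
In a positively curved graph $G$, any two heavy sets intersect or are joined by an edge.
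\end{lem}

\begin{proof}
Suppose that heavy sets $W$ and $W'$ do neither, where $|W|\le|W'|$. Let $g$ be $1$ on $W$, $-|W|/|W'|$ on $W'$, and $0$ elsewhere, so that $g$ sums to zero. The Laplacian matrix of $G$ is symmetric and its kernel consists of the constant functions. Hence there is a non-constant function $\varphi$ with
\begin{equation}\label{eq:poisson}
\sum_{z\in N(x)}\bigl(\varphi(x)-\varphi(z)\bigr)=g(x)\quad\text{for all }x\in V(G).
\end{equation}
Choose adjacent vertices $x,y$ with $M:=\varphi(y)-\varphi(x)$ maximum. Then $\varphi/M$ is $1$-Lipschitz. By the second part of Theorem~\ref{t:MW}, $d(x)d(y)\kLLY(x,y)$ is a positive integer. So the first part gives
\[
M\le d(x)d(y)\bigl(\LL\varphi(x)-\LL\varphi(y)\bigr)=d(x)g(y)-d(y)g(x)\le\Delta(G).
\]
The last step holds because $|g|\le1$ and $g$ does not take opposite signs on adjacent vertices. Summing~\eqref{eq:poisson} over $W$ now yields $|W|\le\Delta(G)\,e(W,N(W))$, a contradiction.
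\end{proof}

The rest is a standard pursuit argument, of the kind used by Alon, Seymour and Thomas~\cite{AST} to find separators in minor-free graphs.

\begin{proof}[Proof of Theorem~\ref{t:main} for $t\ge4$]
We claim that for some set $X$ of at most $t+1$ vertices, no component of $G\setminus X$ is heavy. Suppose not. Choose disjoint connected sets $W$ and $A$ and a vertex $a\in A$ such that
\[
W\text{ is heavy}\qquad\text{and}\qquad N(W)\subseteq N(A)\cup\{a\},
\]
with $|W|$ minimum. Such a choice exists: take $A=\{a\}$ for any vertex $a$, and a heavy component of $G\setminus a$. We may assume that $a\in N(W)$, for otherwise we add a vertex of $N(W)$ to $A$ and let it play the role of $a$.

Let $y\in W$ be adjacent to $a$, and let $X:=N(W)\cup\{y\}$. Then $X\subseteq N(A)\cup\{a\}$, and $|X|\le t+1$ by~\eqref{eq:minor}. So $G\setminus X$ has a heavy component, say with vertex set $W'$. By Lemma~\ref{lem:heavy}, $W'$ meets $N[W]$. As $W'$ is connected and avoids $X$, we get $W'\subseteq W\setminus\{y\}$. But $N(W')\subseteq X\subseteq N(A)\cup\{a\}$, contrary to the minimality of $W$. This proves the claim.

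Let $X$ be as in the claim and let $\Delta:=\Delta(G)$. Summing over the components of $G\setminus X$ gives
\[
|G|-|X|\le\Delta\,e(V(G)\setminus X,X)\le\Delta^2|X|,
\]
which proves~\eqref{eq:order}. If $\Delta\ge3$, then $\Delta^2\le\Delta^2(\Delta-1)/2$, and the theorem follows. If $\Delta=2$, then $G$ is a cycle; let $z,x,y$ be consecutive vertices on it. If its length were at least six, then $f:=d(z,\cdot)$ would satisfy $\LL f(x)=\LL f(y)=0$, contrary to $\kLLY(x,y)>0$. So $|G|\le5$, and the theorem holds in this case too.
\end{proof}

\noindent{\bf Declaration of Generative AI Use}: This manuscript, including its proofs, was written by an AI system.

\end{document}
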